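\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\ov}{\overline}

\title[Stable rank one and nilpotent groups]{Topological stable rank one
for Banach algebras generated by nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 43A20, 46H05; Secondary 19B10, 22D25, 46L05.}

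\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We prove that the invertible elements of the twisted convolution algebra
$\ell^1 (\Z^d, \theta)$ are dense in the $\ell^1$~norm
whenever the noncommutative torus $A_{\theta}$ is simple.
No condition is imposed on $d$ or on the Diophantine type of $\theta$.
More generally, a unital Banach algebra has topological stable rank one
if it is generated by a bounded, finitely generated, nilpotent group
whose center consists of scalars.

The theorem applies to the $L^p$~versions of all simple noncommutative tori,
to every simple quotient of the $\ell^1$~algebra
of a finitely generated nilpotent group,
and to the algebra generated by any bounded irreducible representation
of such a group on a Banach space.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The twisted convolution algebra $\ell^1 (\Z^d, \theta)$ consists of the
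elements of the noncommutative torus $A_{\theta}$
whose Fourier series converge absolutely.
We show that, if $A_{\theta}$ is simple,
any such element can be made invertible by changing its
Fourier coefficients by an arbitrarily small total amount.
In the language of Rieffel~\cite{Rf},
the Banach algebra $\ell^1 (\Z^d, \theta)$ has topological stable rank one.
This is a special case of our main result, Theorem~\ref{Main}:
if a bounded finitely generated nilpotent group
spans a dense subalgebra of a unital Banach algebra $B$,
and the center of the group consists of scalars,
then the invertible elements are dense in~$B$.

For C*-norms the conclusion is known.
Riedel~\cite{Rd} and Anderson and Paschke~\cite{AP} proved it for
many irrational rotation algebras, and Putnam~\cite{Pt} for all of them.
Blackadar, Kumjian, and R{\o}rdam~\cite{BKR} treated
simple noncommutative tori of every dimension.
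For nilpotent groups it follows from the work of
Eckhardt and McKenney~\cite{EM}, combined with~\cite{Wn} and~\cite{Ro2}.

These theorems do not decide the question for other norms,
such as the $\ell^1$~norm used in time-frequency analysis~\cite{GL}
or the operator norms on $L^p$~spaces studied by Phillips~\cite{Ph2}.
The noncommutative Wiener lemma of Gr\"{o}chenig and Leinert~\cite{GL}
says that $\ell^1 (\Z^d, \theta)$ is inverse closed in $A_{\theta}$,
but this yields approximation by invertible elements only in the C*-norm.
Badea~\cite{Bd} showed that the Bass stable rank passes to dense
Fr\'{e}chet *-subalgebras which are closed under smooth functional calculus.
The Bass and topological stable ranks agree for C*-algebras~\cite{HV},
but they already differ for the disk algebra~\cite{JMW}.
We know of no published result giving density of the invertible elements
in the norm of $\ell^1 (\Z^d, \theta)$ with $d \geq 2$.

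The plan of the proof is that of R{\o}rdam~\cite{Ro1}.
One approximates a noninvertible element by a zero divisor,
and a zero divisor by the product of an invertible element
and a nilpotent element.
In a C*-algebra the first step is an easy application of
functional calculus to $a^* a$.
That argument gives no useful bound in the $\ell^1$~norm,
and most of our work goes into replacing it.

We first find an induced representation in which the equation
$a b = 0$ has a nonzero solution $b$ of polynomial growth.
This combines the induction of Kirillov,
used for discrete groups by Howe~\cite{Hw},
with the standard construction of generalized eigenfunctions~\cite{Be}.
Next we multiply $b$ by a slowly varying exponential weight,
so that it can be cut off with a very small error.
Conjugation by such weights is the device of Combes and Thomas~\cite{CT},
and the resulting approximate null vectors resemble the
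wave packets of~\cite{TC}.
The main point is that the effect of the conjugation can be reproduced
by a perturbation of $a$ which is small in the $\ell^1$~norm.
To see this we approximate prescribed characters by
commutators with group elements, and group elements have norm one.
For noncommutative tori, this kind of approximation appears in~\cite{BKR}
and in Section~6 of~\cite{Ph1}.
Finally, Dixmier's functional calculus~\cite{Dx} turns the
approximate null vector into an exact zero divisor.

Section~\ref{Sec:Prelim} sets up the algebras and collects what we need
about their C*-completions.
The solution of polynomial growth is constructed in Section~\ref{Sec:Formal}
and localized in Section~\ref{Sec:Local}.
In Section~\ref{Sec:ZD} we obtain zero divisors.
These last three sections need no hypothesis on the center.
Section~\ref{Sec:Nil} passes from zero divisors to invertible elements.
The main theorem and its applications are in Section~\ref{Sec:Main},
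and Section~\ref{Sec:Qst} lists some problems which we leave open.

All Banach algebras are complex.
The unit circle is denoted by $S^1$.
For $n \in \Z^d$ we write $|n|$ for the largest absolute value of a coordinate.
For an element $x$ of a finitely generated group,
$|x|$ is its word length with respect to a fixed finite symmetric
generating set.
Inner products are linear in the first variable.

\section{Twisted group algebras of nilpotent groups}\label{Sec:Prelim}

It is convenient to describe twisted group algebras by
central extensions rather than by cocycles.

\begin{ntn}\label{Setup}
Through Section~\ref{Sec:Nil}, $G$ is a finitely generated nilpotent group,
and $Z$ is a central subgroup of $G$ which is identified with
a subgroup of $S^1$.
We let $\cA$ be the quotient of $\ell^1 (G)$ obtained by identifying
each group element $z \in Z$ with the scalar $z \cdot 1$.
We regard $G$ as a group of unitaries in $\cA$.
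Given a transversal for $G / Z$,
each $a \in \cA$ has a unique expansion $a = \sum_x a_x x$
over the transversal, and its norm is $\| a \|_1 = \sum_x | a_x |$.
Thus $\cA = \ell^1 (G / Z, \sigma)$,
where $\sigma$ is the cocycle determined by the transversal.
We call $a$ {\emph{finitely supported}} if it lies in the linear span of $G$.

We let $A$ be the enveloping C*-algebra of $\cA$, with norm $\| \cdot \|$.
It contains $\cA$ as a dense subalgebra.
Since $G$ is amenable,
the tracial state on $A$ which vanishes on $G \setminus Z$ is faithful.
\end{ntn}

\begin{lem}\label{InvClosed}
If $a \in \cA$ has a left or right inverse in $A$,
then $a$ is invertible in $\cA$.
In particular, $\cA$ is closed under holomorphic functional calculus in $A$.
\end{lem}

\begin{proof}
The algebra $A$ has a faithful tracial state, so $a$ is invertible in $A$.
The algebra $\ell^1 (G)$ is symmetric by Hulanicki's theorem~\cite{Hl},
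and hence so is its quotient $\cA$.
An element of a symmetric unital Banach *-algebra is invertible
as soon as its image in the enveloping C*-algebra is invertible;
see~\cite{Pl}.
\end{proof}

The next proposition assembles known results.

\begin{prp}\label{CStar}
Suppose that $Z$ is the whole center of $G$ and that $G / Z$ is infinite.
\begin{itemize}
\item[(1)]
There are $w \in G$ and a homomorphism $\beta \colon G \to S^1$,
whose range contains an element of infinite order,
such that $s w s^{-1} = \beta (s) w$ for all $s \in G$.
\item[(2)]
There are central projections $e_1, \dots, e_k \in \cA$ with sum $1$
such that each $e_j A$ is simple, has a unique tracial state $\tau_j$,
and has real rank zero and stable rank one.
If $p, q \in e_j A$ are projections and $\tau_j (p) < \tau_j (q)$,
then $p$ is Murray-von Neumann equivalent to a subprojection of $q$.
\end{itemize}
\end{prp}

\begin{proof}
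An infinite finitely generated nilpotent group has a central element
of infinite order.
Let $w \in G$ be a lift of such an element of $G / Z$.
Then $\beta (s) = s w s^{-1} w^{-1}$ defines a homomorphism from $G$ to $Z$.
If its range were finite,
some nonzero power of $w$ would be central, and so would lie in $Z$.
The range is therefore infinite.
As it is finitely generated, (1) follows.

Let $F$ be the subgroup of elements of $G$ with finite conjugacy class,
and let $T$ be the torsion subgroup of $G$, which is finite.
In the torsion free nilpotent group $G / T$,
elements with finite conjugacy class are central.
So $x^{-1} s^{-1} x s \in T$ for $x \in F$ and $s \in G$.
As $s$ runs through a finite generating set,
these commutators determine the coset $x Z$.
Thus $F / Z$ is finite,
and the span of $F$ is a finite dimensional C*-subalgebra of $A$.
The group $G$ permutes its minimal central projections.
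Let $e_1, \dots, e_k$ be the sums over the orbits.
They are central in $A$.

An extreme trace $\tau$ on a finitely generated nilpotent group,
for which $\{ g \colon \tau (g) = 1 \}$ is trivial,
vanishes on all infinite conjugacy classes~\cite{Hw, CM}.
This applies to every extreme tracial state of $A$,
since the normal subgroup $\{ g \colon \tau (g) = 1 \}$
meets the center of $G$ trivially and is therefore trivial.
Hence all tracial states of $A$ vanish on $G \setminus F$.
Their restrictions to the span of $F$ are $G$-invariant traces,
and so are determined by their values on $e_1, \dots, e_k$.
It follows that $e_j A$ has just one tracial state,
which is faithful by Notation~\ref{Setup}.
Every nonzero quotient of $e_j A$ has a tracial state,
obtained by averaging a state over conjugation by the amenable group $G$.
So $e_j A$ is simple.

By~(1), $e_j A$ contains an irrational rotation algebra unitally.
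It is therefore infinite dimensional,
and the traces of its projections are dense in $[0, 1]$ by~\cite{Rf0}.
The algebra $C^* (G)$ has finite nuclear dimension~\cite{EM},
so its simple quotient $e_j A$ absorbs the Jiang-Su algebra~\cite{Wn}.
By~\cite{Ro2}, a simple unital exact finite C*-algebra
which absorbs the Jiang-Su algebra
has stable rank one and comparison of projections by traces.
By the same paper, it has real rank zero
if its tracial state is unique and has dense range on $K_0$.
\end{proof}

\section{Null vectors of polynomial growth}\label{Sec:Formal}

In this section we attach an induced representation
to each finitely supported noninvertible element of $\cA$.
The following definition records the structure which we will use.

\begin{dfn}\label{Ladder}
A {\emph{ladder}} consists of subgroups
\[
G = G_0 \supset G_1 \supset \cdots \supset G_r = \Lambda \supset Z,
\]
a homomorphism $\chi \colon \Lambda \to S^1$ with $\chi (z) = z$ for $z \in Z$,
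and, for $0 \leq i < r$, an element $w_i \in \Lambda$
and a homomorphism $\beta_i \colon G_i \to S^1$, such that:
\begin{itemize}
\item[(1)]
The kernel of $\beta_i$ is $G_{i + 1}$.
\item[(2)]
For $g \in G_i$ we have $g^{-1} w_i g \in \Lambda$ and
$\chi (g^{-1} w_i g) = \chi (w_i) \beta_i (g)$.
\end{itemize}
A function $b \colon G \to \C$ is {\emph{equivariant}} if
$b (x \lambda) = \ov{\chi (\lambda)} b (x)$
for all $x \in G$ and $\lambda \in \Lambda$.
\end{dfn}

\begin{prp}\label{Formal}
Let $S \subset G$ be finite,
and suppose that $a = \sum_{s \in S} a_s s$ is not invertible in $\cA$.
Then there are a ladder and a nonzero equivariant function $b$ such that
$| b (x) |$ is bounded by a polynomial in $|x|$ and
\[
\sum_{s \in S} a_s b (s^{-1} x) = 0
\]
for all $x \in G$.
\end{prp}

\begin{proof}
Since $G$ has polynomial growth, we can fix $m$ such that
$\nu (x) = (1 + |x|)^{-m}$ is summable over $G$.
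We construct subgroups $G_i$,
normal subgroups $\Lambda_i$ of $G_i$,
homomorphisms $\chi_i \colon \Lambda_i \to S^1$
which are invariant under conjugation by $G_i$,
and positive semidefinite kernels $K_i$ on $G \times G$, such that:
\begin{itemize}
\item[(a)]
$0 < \sum_{x \in G} \nu (x) K_i (x, x) < \infty$.
\item[(b)]
$\sum_{s \in S} a_s K_i (s^{-1} x, \, y) = 0$ for $x, y \in G$.
\item[(c)]
$K_i (x \lambda, y) = \ov{\chi_i (\lambda)} K_i (x, y)$
for $x, y \in G$ and $\lambda \in \Lambda_i$.
\item[(d)]
$K_i (x g, y g) = K_i (x, y)$ for $x, y \in G$ and $g \in G_i$.
\end{itemize}

By Lemma~\ref{InvClosed}, $a^* a$ is not invertible in $A$.
So some unital representation of $A$ has a unit vector $\eta$ with $a \eta = 0$.
We start with $G_0 = G$, $\Lambda_0 = Z$, $\chi_0 (z) = z$, and
$K_0 (x, y) = \langle x^{-1} \eta, \, y^{-1} \eta \rangle$.

Suppose that stage $i$ has been constructed and that $\Lambda_i \neq G_i$.
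Since $G_i / \Lambda_i$ is nilpotent, there is
$w_i \in G_i \setminus \Lambda_i$ whose image in this quotient is central.
For $g \in G_i$, set
\[
c (g) = w_i^{-1} g^{-1} w_i g \in \Lambda_i
\qquad {\mbox{and}} \qquad
\beta_i (g) = \chi_i (c (g)).
\]
The identity $c (g h) = c (h) h^{-1} c (g) h$ and the invariance of $\chi_i$
show that $\beta_i$ is a homomorphism.
Let $G_{i + 1}$ be its kernel.
It contains $w_i$, and it contains $\Lambda_i$ by invariance of $\chi_i$.
Let $\Lambda_{i + 1}$ be the subgroup generated by $\Lambda_i$ and $w_i$.
It is normal in $G_i$, hence in $G_{i + 1}$.

Write $K_i (x, y) = \langle v_x, v_y \rangle$,
for vectors $v_x$ which span a dense subspace of a Hilbert space.
By~(d), for $g \in G_i$ there is a unitary $U_g$ with $U_g v_x = v_{x g}$.
By~(c), $U_{\lambda} = \ov{\chi_i (\lambda)} \cdot 1$ for $\lambda \in \Lambda_i$.
Since $w_i g = g w_i c (g)$,
the unitary $U_{w_i}$ commutes with $U_g$ for all $g \in G_{i + 1}$.
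Let $E$ be the spectral measure of $U_{w_i}$, and define measures on $S^1$ by
\[
\mu_{x, y} = \langle E (\cdot) v_x, \, v_y \rangle
\qquad {\mbox{and}} \qquad
\mu = \sum_{x \in G} \nu (x) \mu_{x, x}.
\]
Then $\mu$ is finite and nonzero by~(a),
and every $\mu_{x, y}$ is absolutely continuous with respect to $\mu$.
Let $\zeta \mapsto K^{\zeta} (x, y)$ be the Radon-Nikodym derivative.

The measures $\mu_{x, y}$ satisfy the identities (b) and~(c),
and they satisfy (d) for $g \in G_{i + 1}$.
Moreover, $d \mu_{x w_i, y} = \zeta \, d \mu_{x, y}$.
Since $G$ is countable,
for $\mu$-almost every $\zeta$ the kernel $K^{\zeta}$ satisfies
all the corresponding identities,
as well as $\sum_x \nu (x) K^{\zeta} (x, x) = 1$.
It is also positive semidefinite for almost every $\zeta$,
since this can be tested on a countable set of coefficient vectors.
Fix such a $\zeta$, and take $K_{i + 1} = K^{\zeta}$.

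Right translation in the first variable by $w_i$,
or by an element of $\Lambda_i$,
multiplies the nonzero kernel $K_{i + 1}$ by a scalar of absolute value one.
So there is a homomorphism $\chi_{i + 1} \colon \Lambda_{i + 1} \to S^1$,
extending $\chi_i$, for which (c) holds.
For $g \in G_i$ we have $g^{-1} w_i g = w_i c (g)$, whence
\[
\chi_{i + 1} (g^{-1} w_i g) = \chi_{i + 1} (w_i) \beta_i (g).
\]
In particular, $\chi_{i + 1}$ is invariant under $G_{i + 1}$.
This completes stage $i + 1$.

The subgroups $\Lambda_i$ increase strictly,
and $G$ satisfies the ascending chain condition on subgroups.
So $\Lambda_r = G_r$ for some $r$, and we have a ladder with $\chi = \chi_r$.
Choose $y$ with $K_r (y, y) > 0$, and set $b (x) = K_r (x, y)$.
By~(a), the function $\nu (x) K_r (x, x)$ is bounded.
The growth estimate now follows from $| b (x) |^2 \leq K_r (x, x) K_r (y, y)$.
\end{proof}

\section{Localizing a null vector}\label{Sec:Local}

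The function $b$ of Proposition~\ref{Formal} need not decay.
In this section we perturb $a$ so as to obtain a finitely supported
approximate null vector.
Its error will be small compared with a single one of its coordinates,
and not merely compared with its norm.

\begin{ntn}\label{Module}
Fix a ladder, and set $X = G / \Lambda$.
Let $M$ be the Banach space of equivariant functions $\xi$ for which
$\| \xi \| = \sum_{x \Lambda \in X} | \xi (x) |$ is finite.
The formula $(\pi (g) \xi) (x) = \xi (g^{-1} x)$ defines
a contractive unital representation $\pi$ of $\cA$ on $M$.
Let $\xi_0 \in M$ be the function supported on $\Lambda$ with $\xi_0 (1) = 1$.
Then $\pi (\lambda) \xi_0 = \chi (\lambda) \xi_0$ for $\lambda \in \Lambda$.

Bounded functions on $X$ act on $M$ by multiplication.
We let $P_i$ be multiplication by the characteristic function of
$G_i / \Lambda$.
\end{ntn}

\begin{dfn}\label{Cost}
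For a bounded operator $T$ on $M$, let $\| T \|_* \in [0, \infty]$
be the infimum of all $C$ such that $T$ is in the strong operator closure of
$\{ \pi (c) \colon \| c \|_1 \leq C \}$.
\end{dfn}

We have $\| T \| \leq \| T \|_*$.
The quantity $\| \cdot \|_*$ is subadditive.
It is also submultiplicative,
since multiplication is strongly continuous on bounded sets.
The sets $\{ T \colon \| T \|_* \leq C \}$ are strongly closed.
Consequently $\| e^T - 1 \|_* \leq \exp (\| T \|_*) - 1$.

\begin{lem}\label{Chars}
We have $\| P_i \|_* \leq 1$ for $0 \leq i \leq r$.
If $i < r$ and $\kappa$ is a character of the abelian group $G_i / G_{i + 1}$,
regarded as a function on $G_i / \Lambda$,
then $\| \kappa P_i \|_* \leq 1$.
\end{lem}

\begin{proof}
We have $P_0 = 1$.
Suppose that $i < r$ and $\| P_i \|_* \leq 1$.
By Definition~\ref{Ladder}(2),
\[
\chi (w_i)^{-n} \pi (w_i^n) P_i = \beta_i^n P_i
\]
for $n \in \Z$.
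Thus $\| \beta_i^n P_i \|_* \leq 1$.
The character $\beta_i$ of $G_i / G_{i + 1}$ is injective,
so its powers are dense in the dual group.
Bounded pointwise convergence of functions on $X$
implies strong convergence of the multiplication operators.
Therefore $\| \kappa P_i \|_* \leq 1$ for every $\kappa$.
Finally, $n^{-1} \sum_{j = 1}^n \beta_i^j P_i \to P_{i + 1}$ strongly,
so $\| P_{i + 1} \|_* \leq 1$.
\end{proof}

We next introduce coordinates on $X$.

\begin{ntn}\label{Coord}
For $0 \leq i < r$, write $G_i / G_{i + 1}$ as the product of $\Z^{d_i}$
and a finite group,
and let $t_i \colon G_i \to \Z^{d_i}$ be the resulting homomorphism.
By lifting generators, choose a transversal $T_i$ for $G_i / G_{i + 1}$
such that $|g| \leq C (1 + | t_i (g) |)$ for some $C$ and all $g \in T_i$.
Each $x \in X$ can be written uniquely as
$x = x_0 x_1 \cdots x_{r - 1} \Lambda$ with $x_i \in T_i$.
Set
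\[
n_i (x) = t_i (x_i)
\qquad {\mbox{and}} \qquad
y_i (x) = x_0 x_1 \cdots x_{i - 1}.
\]
In particular, $y_0 (x) = 1$, and $y_r (x)$ is a representative of $x$.

The element $y = y_i (x)$ depends only on the coset $x G_i$.
Since $t_i$ vanishes on $G_{i + 1}$,
we have $n_i (x) = t_i (y^{-1} h)$ for every representative $h$ of $x$.
For $g \in G$, the element $y' = y_i (g x)$ depends only on $g$ and $y$.
Therefore
\begin{equation}\label{Eq:Shift}
n_i (g x) = n_i (x) + \delta_i (g, y),
\qquad {\mbox{where}} \qquad
\delta_i (g, y) = t_i ( (y')^{-1} g y).
\end{equation}
\end{ntn}

\begin{lem}\label{Poly}
Let $F \subset G$ be finite.
There is a positive integer $k$ such that $| \delta_0 (g, 1) | \leq k$
for $g \in F$, and such that the following holds
for $1 \leq i < r$ and $R \geq 2$.
The set
\[
Y = \{ y_i (x) \colon
   {\mbox{$x \in X$ and $| n_j (x) | \leq R$ for all $j < i$}} \}
\]
has at most $R^k$ elements,
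and $| \delta_i (g, y) | \leq R^k$ for all $g \in F$ and $y \in Y$.
\end{lem}

\begin{proof}
The assertions about $\delta_0$ and $\card (Y)$ are clear.
Subgroups of a finitely generated nilpotent group
are at most polynomially distorted; see~\cite{Os}.
So, for $h \in G_i$, the quantity $| t_i (h) |$
is bounded by a polynomial in the word length of $h$ in $G$.

We now argue by induction on $i$.
Suppose that $g \in F$ and $| n_j (x) | \leq R$ for $j < i$.
By~(\ref{Eq:Shift}) and the induction hypothesis,
the numbers $| n_j (g x) |$ for $j < i$ are bounded by a polynomial in $R$.
By the choice of the transversals,
so are the word lengths of $y_i (x)$ and $y_i (g x)$.
Hence so is $| t_i ( y_i (g x)^{-1} g \, y_i (x) ) |$.
\end{proof}

The next proposition is the heart of the proof.
It may help to think first of the case $X = \Z$.
The weight $\exp \big( \sqrt{N} ( \cos (\pi n / N) - 1 ) \big)$
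is $1$ at $n = 0$, and is smaller than any fixed power of $1 / N$
near $n = \pm N$.
Under a shift of $n$, its logarithm changes by a combination of two characters
with coefficients of size $N^{-1/2}$.
By Lemma~\ref{Chars}, the algebra can supply such a change at small cost.
In general we use one weight for each step of the ladder,
with widths which increase fast enough to pay for the earlier steps.

\begin{prp}\label{Localize}
Let $a \in \cA$ be finitely supported and not invertible.
Then there is a ladder with the following property.
For every $\ep > 0$ there are $a', u, v \in \cA$ such that
\[
\| a' - a \|_1 < \ep, \qquad
\| v \|_1 \leq 2, \qquad
\| \pi (a' u) \xi_0 \| < \ep, \qquad
\| \pi (v u - 1) \xi_0 \| < \ep.
\]
\end{prp}

\begin{proof}
Write $a = \sum_{s \in S} a_s s$ with $S$ finite and $1 \in S$.
Take the ladder and the function $b$ from Proposition~\ref{Formal},
and fix $h \in G$ with $b (h) \neq 0$.
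Let $k$ be as in Lemma~\ref{Poly} for $F = S^{-1} S$.
Below, $N$ is a large integer,
and $C$ denotes various constants which do not depend on~$N$.

Set $N_0 = N$ and $N_i = N_{i - 1}^{2 k + 1}$ for $i \geq 1$.
Define
\[
\Omega = \{ x \in X \colon {\mbox{$| n_i (x) | \leq N_i$ for $0 \leq i < r$}} \}
\qquad {\mbox{and}} \qquad
Y_i = \{ y_i (x) \colon x \in \Omega \}.
\]
Lemma~\ref{Poly}, with $R = N_{i - 1}$ when $i \geq 1$, gives
\begin{equation}\label{Eq:Small}
\sum_{y \in Y_i} \frac{| \delta_i (g, y) |}{N_i} \leq \frac{k}{N}
\end{equation}
for $g \in F$ and $0 \leq i < r$.
Define $\ph_i \colon \Z^{d_i} \to (- \infty, 0]$
and $\ph \colon X \to (- \infty, 0]$ by
\[
\ph_i (m) = \sqrt{N} \sum_{j = 1}^{d_i}
      \left( \cos \left( \frac{\pi m_j}{N_i} \right) - 1 \right)
\qquad {\mbox{and}} \qquad
\ph (x) = \sum_{i = 0}^{r - 1} \ph_i (n_i (x)).
\]

For $\delta \in \Z^{d_i}$, let $f_{i, \delta}$ be the function on $X$
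which is equal to $\ph_i (t_i (g) + \delta) - \ph_i (t_i (g))$
at $g \Lambda$ for $g \in G_i$, and is zero off $G_i / \Lambda$.
Expanding the cosines shows that, on $G_i / \Lambda$,
this function is a linear combination of characters of $G_i / G_{i + 1}$,
and that the absolute values of the coefficients have sum at most
$C \sqrt{N} | \delta | / N_i$.
By Lemma~\ref{Chars},
$\| f_{i, \delta} \|_* \leq C \sqrt{N} | \delta | / N_i$.
For $s \in S$, set
\[
\psi_s = \sum_{i = 0}^{r - 1} \sum_{y \in Y_i}
      \pi (y) f_{i, \, \delta_i (s, y)} \pi (y)^{-1}.
\]
The summand indexed by $i$ and $y$ is multiplication by a function
supported on $y G_i / \Lambda$.
Using~(\ref{Eq:Shift}) and~(\ref{Eq:Small}), we get
\begin{equation}\label{Eq:Psi}
\psi_s (x) = \ph (s x) - \ph (x) \quad {\mbox{for $x \in \Omega$}},
\qquad {\mbox{and}} \qquad
\| \psi_s \|_* \leq C N^{-1/2}.
\end{equation}

Now define
\[
T = \sum_{s \in S} a_s \pi (s) e^{\psi_s}
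\qquad {\mbox{and}} \qquad
\xi = e^{\ph} 1_{\Omega} b \in M.
\]
By~(\ref{Eq:Psi}),
\[
\| T - \pi (a) \|_* \leq C N^{-1/2}
\qquad {\mbox{and}} \qquad
T \xi = e^{\ph} \pi (a) (1_{\Omega} b).
\]

We estimate $\| T \xi \|$.
Suppose that $\pi (a) (1_{\Omega} b)$ does not vanish on the coset $x' \in X$.
Since $b$ satisfies the equation in Proposition~\ref{Formal},
the set $S^{-1} x'$ meets both $\Omega$ and its complement.
Thus there are $s \in S$, $g \in F$, and $x \in \Omega$ with
$x' = s x$ and $g x \notin \Omega$.
If $N \geq 2 k$, then (\ref{Eq:Shift}) and~(\ref{Eq:Small}) imply that
$N_i / 2 \leq | n_i (x) | \leq N_i$ for some $i$.
One of the cosines in $\ph (x)$ is then nonpositive,
so $\ph (x) \leq - \sqrt{N}$.
For large $N$, it follows from~(\ref{Eq:Psi}) that $\ph (x') \leq 1 - \sqrt{N}$.
Furthermore, $\card (\Omega)$ and the word lengths $| y_r (x) |$,
for $x \in \Omega$, are bounded by a fixed power of $N$.
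Since $b$ has polynomial growth, we conclude that
\[
\| T \xi \| \leq e^{1 - \sqrt{N}} \| a \|_1 \| 1_{\Omega} b \|
  \leq C N^C e^{- \sqrt{N}}.
\]

On the other hand, $h \Lambda \in \Omega$ for large $N$,
and $| \ph (h \Lambda) | \leq C N^{-3/2}$.
So $\xi (h) \to b (h) \neq 0$ as $N \to \infty$.
Fix $N$ so large that the finitely supported vector $\eta = \xi (h)^{-1} \xi$
satisfies $\| T \eta \| < \ep$, and also $\| T - \pi (a) \|_* < \ep$.
Choose a finitely supported $u \in \cA$ with $\pi (u) \xi_0 = \eta$.
By Definition~\ref{Cost}, there is $a' \in \cA$ with
$\| a' - a \|_1 < \ep$ and $\| \pi (a') \eta \| < \ep$.
Finally, $P_r \pi (h)^{-1} \eta = \xi_0$,
and $\| P_r \pi (h)^{-1} \|_* \leq 1$ by Lemma~\ref{Chars}.
So there is $v \in \cA$ with $\| v \|_1 \leq 2$
and $\| \pi (v) \eta - \xi_0 \| < \ep$.
\end{proof}

\section{Zero divisors}\label{Sec:ZD}

To return from the module $M$ to the algebra,
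we need elements of $\cA$ which behave like $\xi_0$
and act as the identity on something nonzero.
For $\Lambda / Z = \Z$, trapezoidal functions on the circle would do.
The general case follows from the method of Dixmier~\cite{Dx}.
We give the proof because the uniform bound is essential.

\begin{lem}\label{Units}
Fix a ladder.
There are a constant $L$ and sequences $(\gamma_n)$ and $(\gamma_n')$ in $\cA$
such that $\gamma_n \gamma_n' = \gamma_n' \neq 0$ for all $n$, and
\[
\limsup_{n \to \infty} \| c \gamma_n \|_1 \leq L \| \pi (c) \xi_0 \|
\]
for all $c \in \cA$.
\end{lem}

\begin{proof}
The unitaries $\ov{\chi (\lambda)} \lambda$, for $\lambda \in \Lambda$,
form a group $\Gamma$ isomorphic to $\Lambda / Z$.
Its closed linear span in $\cA$ is isometrically isomorphic to
the untwisted algebra $\ell^1 (\Gamma)$.
Let $B_R$ be the ball of radius $R$
in the finitely generated nilpotent group $\Gamma$.
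By~\cite{Bs}, there is $m \geq 0$ such that $R^{-m} \card (B_R)$
is bounded above and away from zero for $R \geq 1$.
In particular, there are positive integers $R_n$ with
$\card (B_{R_n + 1}) / \card (B_{R_n}) \to 1$.
Let $\mu_n \in \ell^1 (\Gamma)$ be the average of the elements of $B_{R_n}$.
Then $\mu_n$ is selfadjoint, $\| \mu_n \|_1 = 1$,
and $\| g \mu_n - \mu_n \|_1 \to 0$ for every $g \in \Gamma$.

Let $l$ be a nonzero integer.
Since $| e^{i l t} - 1 | \leq | l t |$ for real $t$,
functional calculus in the reduced C*-algebra of $\Gamma$ gives
\[
\| e^{i l \mu_n} - 1 \|_2 \leq | l | \cdot \| \mu_n \|_2
   = | l | \, \card (B_{R_n})^{-1/2}.
\]
By the Cauchy-Schwarz inequality,
the part of $e^{i l \mu_n} - 1$ supported in $B_{6 | l | R_n}$
has $\ell^1$~norm at most $C | l |^{1 + m / 2}$,
with $C$ independent of $l$ and $n$.
The rest has $\ell^1$~norm at most
$\sum_{j > 6 | l |} | l |^j / j! \leq 1$.
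Any $f \in C^{\infty} ([-1, 1])$ extends to a smooth $2 \pi$-periodic function.
Summing its Fourier series, we see that $f (\mu_n) \in \ell^1 (\Gamma)$
and $\sup_n \| f (\mu_n) \|_1 < \infty$.

Choose smooth functions $f$ and $f_1$ on $[-1, 1]$ such that
$t f (t) = 1$ for $t \geq \frac{1}{2}$,
$f_1 (t) = 0$ for $t \leq \frac{1}{2}$, and $f_1 (1) = 1$.
Set
\[
\gamma_n = \mu_n f (\mu_n), \qquad
\gamma_n' = f_1 (\mu_n), \qquad
L = \sup_n \| f (\mu_n) \|_1.
\]
Then $\gamma_n \gamma_n' = \gamma_n'$.
The trivial character of $\Gamma$ sends $\gamma_n'$ to $1$,
so $\gamma_n' \neq 0$.
Also $\| \gamma_n \|_1 \leq L$, and
$\| \lambda \gamma_n - \chi (\lambda) \gamma_n \|_1 \to 0$
for $\lambda \in \Lambda$.

Let $c = \sum_{x, \lambda} c_{x, \lambda} x \lambda$ be a finite sum,
where $x$ runs through a transversal for $G / \Lambda$ and $\lambda \in \Lambda$.
Set $c' = \sum_{x, \lambda} c_{x, \lambda} \chi (\lambda) x$.
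Then $\| (c - c') \gamma_n \|_1 \to 0$ and $\| c' \|_1 = \| \pi (c) \xi_0 \|$.
This proves the estimate for finitely supported $c$.
The general case follows because $\| \gamma_n \|_1 \leq L$.
\end{proof}

\begin{thm}\label{ZeroDiv}
Let $a \in \cA$ be finitely supported and not invertible,
and let $\delta > 0$.
Then there are $a'', y \in \cA$ such that
$\| a'' - a \|_1 < \delta$, $y \neq 0$, and $a'' y = 0$.
\end{thm}

\begin{proof}
Take the ladder from Proposition~\ref{Localize},
and the corresponding constant $L$ from Lemma~\ref{Units}.
Choose $\ep > 0$ with $L \ep < \frac{1}{2}$ and $(1 + 4 L) \ep < \delta$.
Let $a'$, $u$, and $v$ be as in Proposition~\ref{Localize},
and set $c = v u - 1$.
By Lemma~\ref{Units}, there are $\gamma, \gamma' \in \cA$ with
\[
\gamma \gamma' = \gamma' \neq 0, \qquad
\| a' u \gamma \|_1 < L \ep, \qquad
\| c \gamma \|_1 < L \ep.
\]
The element $v' = (1 + c \gamma)^{-1} v$ satisfies $\| v' \|_1 \leq 4$ and
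\[
v' u \gamma' = (1 + c \gamma)^{-1} (1 + c) \gamma'
   = (1 + c \gamma)^{-1} (1 + c \gamma) \gamma' = \gamma'.
\]
In particular, $y = u \gamma'$ is nonzero.
Set $a'' = a' - a' u \gamma v'$.
Then $\| a'' - a \|_1 < \ep + 4 L \ep < \delta$, and
$a'' y = a' u \gamma' - a' u \gamma \gamma' = 0$.
\end{proof}

\section{From zero divisors to invertible elements}\label{Sec:Nil}

In this section we show that a two sided zero divisor
in a simple summand of $\cA$ is a limit of invertible elements.
We will use many projections whose $\ell^1$~norms we cannot control.
This does no harm, because they enter only through exact identities.

\begin{ntn}\label{Summand}
Assume the hypotheses of Proposition~\ref{CStar}, and fix $j$.
Set $\cD = e_j \cA$, $D = e_j A$, and $\tau = \tau_j$.
We write $1$ for $e_j$, and $s$ for $e_j s$ when $s \in G$.
By Lemma~\ref{InvClosed},
$\cD$ is closed under holomorphic functional calculus in $D$.

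Let $w$ and $\beta$ be as in Proposition~\ref{CStar}(1).
Since $\tau (w^n) = \beta (s)^n \tau (w^n)$ for all $s \in G$,
we have $\tau (w^n) = 0$ for $n \neq 0$.
Thus $\tau (f (w))$ is the integral of $f$ with respect to
normalized arc length.
We write $| U |$ for the normalized length of $U \subset S^1$.
If $f$ is smooth, then $f (w) \in \cD$.
\end{ntn}

\begin{lem}\label{Idem}
If $y \in \cD$ is nonzero, then $y \cD$ contains a nonzero idempotent.
\end{lem}

\begin{proof}
Let $0 < \delta < \| y \|^2$.
By real rank zero, the hereditary subalgebra of $D$
generated by $(y y^* - \delta)_+$ contains a nonzero projection $p$.
We have $p = y c$ for some $c \in D$.
If $c' \in \cD$ is close enough to $c$ in the norm of $D$,
then the spectrum of $x = y c'$ is contained in small disks about $0$ and $1$,
and the Riesz idempotent for the disk about $1$ is nonzero.
This idempotent has the form $x f (x)$ with $f$ holomorphic,
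so it lies in $y \cD$.
\end{proof}

\begin{lem}\label{Compare}
\mbox{}
\begin{itemize}
\item[(1)]
Let $g \in \cD$ be a projection,
and let $p, q \in g \cD g$ be idempotents with $\tau (p) < \tau (q)$.
Then there is an invertible element $t$ of $g \cD g$
such that $t p t^{-1} \in q \cD q$.
\item[(2)]
Let $p_1 \leq \cdots \leq p_n$ and $q_1 \leq \cdots \leq q_n$
be projections in $\cD$ with $\tau (p_i) < \tau (q_i)$ for all $i$.
Then there is an invertible element $t \in \cD$
such that $q_i t p_i = t p_i$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
In the proof of~(1), all approximations are in the norm of $D$.
Every idempotent in $g D g$ is similar to a projection.
Comparison of projections, together with the cancellation
provided by stable rank one,
gives an invertible $t_0 \in g D g$ with $t_0 p t_0^{-1} \in q D q$.
Approximate this idempotent by an element of $q \cD q$.
Holomorphic functional calculus then gives an idempotent $p' \in q \cD q$
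as close to $t_0 p t_0^{-1}$ as we wish.
Approximate $t_0$ by $t_1 \in g \cD g$.
Then $t_1$ is invertible in $g \cD g$,
and $p'' = t_1 p t_1^{-1}$ is close to $p'$.
The element $t_2 = p' p'' + (g - p') (g - p'')$ is close to $g$,
and so is invertible in $g \cD g$.
Since $t_2 p'' = p' t_2$, we may take $t = t_2 t_1$.

For~(2), set $q_{n + 1} = 1$ and use downward induction on $l$.
Suppose that $t$ is invertible and $t p_i t^{-1} \in q_i \cD q_i$
for $l < i \leq n$.
Then $t p_l t^{-1} \in q_{l + 1} \cD q_{l + 1}$.
Apply~(1) to this idempotent and $q_l$, with $g = q_{l + 1}$, obtaining $t'$.
The element $t' + 1 - g$ commutes with $q_i$ for $i > l$.
So $(t' + 1 - g) t$ has the required property for $l \leq i \leq n$.
\end{proof}

\begin{lem}\label{Interp}
Let $K \subset U \subset S^1$, with $K$ compact and $U$ open.
There are a projection $p \in \cD$
and smooth functions $f, g \colon S^1 \to [0, 1]$
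such that $f = 1$ on $K$, $g = 0$ off $U$, and
\[
p f (w) = f (w) \qquad {\mbox{and}} \qquad g (w) p = p.
\]
In particular, $| K | \leq \tau (p) \leq | U |$.
\end{lem}

\begin{proof}
Choose smooth functions $f_1, \dots, f_5 \colon S^1 \to [0, 1]$ with
$f_1 = 1$ on $K$, $f_{i + 1} f_i = f_i$ for all $i$, and $f_5 = 0$ off $U$.
Write $f_i$ for $f_i (w)$.
By real rank zero, $\ov{f_3 D f_3}$ has an approximate identity
of projections~\cite{BP}.
So it contains a projection $q$ with $\| (1 - q) f_2 \| < \frac{1}{6}$,
and we have $f_4 q = q$.
Choose a selfadjoint $x \in \cD$ with $\| x - q \| < \frac{1}{6}$, and set
\[
x' = 1 - (1 - f_2) (1 - f_4 x f_4) (1 - f_2) \in \cD.
\]
Then $x'$ is selfadjoint, $\| x' - q \| < \frac{1}{2}$,
$x' f_1 = f_1$, and $x' (1 - f_5) = 0$.
Let $p$ be the spectral projection of $x'$ for $\left( \frac{1}{2}, \infty \right)$.
Then $p \in \cD$, $p f_1 = f_1$, and $p (1 - f_5) = 0$.
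Take $f = f_1$ and $g = f_5$.
\end{proof}

\begin{prp}\label{TwoSided}
Let $a \in \cD$, and suppose that $a p = q a = 0$
for nonzero idempotents $p, q \in \cD$.
Then $a$ is a limit, in the norm $\| \cdot \|_1$,
of invertible elements of $\cD$.
\end{prp}

\begin{proof}
The numbers $\tau (p)$ and $\tau (q)$ are strictly positive.
Apply Lemma~\ref{Interp} to short arcs.
We get a projection $e \in \cD$ with $\tau (e) < \min (\tau (p), \tau (q))$,
and a smooth function $f \colon S^1 \to [0, 1]$,
equal to $1$ on an open arc $J$ of length $\rho \in (0, 1)$,
such that $e f (w) = f (w)$.
By Lemma~\ref{Compare}(1), there are invertible $t_1, t_2 \in \cD$ with
$t_1 e t_1^{-1} \in p \cD p$ and $t_2 e t_2^{-1} \in q \cD q$.
Replacing $a$ by $t_2^{-1} a t_1$, we may assume that $a e = e a = 0$.
With $h = 1 - f$, we then have $a = h (w) a h (w)$.
So $a$ is a limit in $\| \cdot \|_1$ of elements of the form
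\[
c = \sum_{s \in S} c_s h (w) s h (w),
\]
with $S \subset G$ finite and $c_s \in \C$.
It suffices to find, for each such $c$, an invertible $t \in \cD$
such that $t c$ is nilpotent.
Indeed, $t^{-1} (t c + \ep)$ is then invertible for $\ep > 0$,
and converges to $c$ as $\ep \to 0$.

Let $K = S^1 \setminus J$, so that $h$ vanishes off $K$.
Let $d$ be the normalized arc length metric on $S^1$.
Fix an integer $m > 18 / \rho$.
Choose $n \geq 1$ such that $2 d (\beta (s)^n, 1) < 1 / m$ for all $s \in S$.
The function $\omega (\zeta) = 2 d (\zeta^n, 1)$
is uniformly distributed in $[0, 1]$, and
\begin{equation}\label{Eq:Band}
| \omega (\beta (s) \zeta) - \omega (\zeta) | < 1 / m
\end{equation}
for $s \in S$ and $\zeta \in S^1$.
For integers $i \geq 0$, define
\[
U_i = \{ \zeta \in S^1 \colon
  {\mbox{$\omega (\zeta) < i / m$ and $d (\zeta, K) < i / m^2$}} \}.
\]
These sets are open, $U_0$ is empty, and
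\[
\ov{U_i} \subset U_{i + 1}, \qquad
| U_{i + 1} | - | U_i | \leq \frac{3}{m}, \qquad
K \subset U_{m + 1}, \qquad
| U_{m + 2} | \leq 1 - \rho + \frac{6}{m}.
\]
For $1 \leq i \leq m + 1$,
apply Lemma~\ref{Interp} to $\ov{U_i} \subset U_{i + 1}$.
Call the resulting projection $p_i$,
and let $g_i$ be the function vanishing off $U_{i + 1}$
with $g_i (w) p_i = p_i$.
Set $p_0 = 0$, and set $p_i = p_{m + 1}$ for $i > m + 1$.
The projections $p_i$ increase, and $c = p_{m + 1} c p_{m + 1}$.

We claim that $c p_i = p_{i + 2} c p_i$ for all $i \geq 1$.
For $i \geq m - 1$ this follows from $p_{m + 1} c = c$.
For smaller $i$, write
\[
c g_i (w) = \sum_{s \in S} c_s h_s (w) s,
\qquad {\mbox{where}} \qquad
h_s (\zeta) = h (\zeta) \, h (\beta (s) \zeta) \, g_i (\beta (s) \zeta).
\]
If $h_s (\zeta) \neq 0$, then $\zeta \in K$ and $\beta (s) \zeta \in U_{i + 1}$,
so $\zeta \in U_{i + 2}$ by~(\ref{Eq:Band}).
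Hence $p_{i + 2} h_s (w) = h_s (w)$.
Since $c p_i = c g_i (w) p_i$, the claim follows.

For $0 \leq i \leq m + 1$, set $q_i = 1 - p_{m + 1} + p_i$.
For $1 \leq i \leq m + 1$ we have
\[
\tau (p_{i + 2}) - \tau (p_{i - 1})
  \leq | U_{i + 3} | - | U_{i - 1} |
  \leq \frac{12}{m}
  < \rho - \frac{6}{m}
  \leq \tau (1 - p_{m + 1}).
\]
That is, $\tau (p_{i + 2}) < \tau (q_{i - 1})$.
Lemma~\ref{Compare}(2) provides an invertible $t \in \cD$ with
$q_{i - 1} t p_{i + 2} = t p_{i + 2}$ for these $i$.
Since $c q_i = c p_i$, the claim gives
\[
t c q_i = q_{i - 1} t c q_i
\]
for $1 \leq i \leq m + 1$.
Also $c q_0 = 0$ and $q_{m + 1} = 1$.
Therefore $(t c)^{m + 2} = 0$.
\end{proof}

\section{Topological stable rank one}\label{Sec:Main}

We now put the pieces together, and then give applications and an example.

\begin{thm}\label{Main}
Let $B$ be a unital Banach algebra.
Let $G$ be a bounded, finitely generated, nilpotent group of
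invertible elements of $B$ whose linear span is dense in $B$.
Suppose that the center of $G$ consists of scalar multiples of the identity.
Then the invertible elements are dense in $B$.
\end{thm}

\begin{proof}
Let $Z$ be the center of $G$.
It is a bounded group of scalars, so $Z \subset S^1$.
Form $\cA$ as in Notation~\ref{Setup}.
Since $G$ is bounded, its inclusion in $B$ extends to a
continuous unital homomorphism $\cA \to B$ with dense range.
So it is enough to prove the theorem for $\cA$.
If $G / Z$ is finite, then $\cA$ is finite dimensional and the result is clear.
Otherwise Proposition~\ref{CStar} applies,
and it is enough to treat each summand $\cD = e_j \cA$.
All topological notions below refer to $\| \cdot \|_1$.

Suppose that the open set $\cU$,
consisting of the elements of $\cD$ which are not limits of invertible elements,
is nonempty.
We claim that the elements $a \in \cU$ for which $a p = 0$
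for some nonzero idempotent $p \in \cD$ are dense in $\cU$.
Let $\cU_0 \subset \cU$ be nonempty and open.
Let $\mathcal{V}$ be the set of all $x \in \cA$ such that $e_j x \in \cU_0$
and $(1 - e_j) x$ is invertible in $(1 - e_j) \cA$.
This set is nonempty and open, and contains no invertible element.
Apply Theorem~\ref{ZeroDiv} to a finitely supported element of $\mathcal{V}$.
We obtain $x \in \mathcal{V}$ and a nonzero $y \in \cA$ with $x y = 0$.
Then $(1 - e_j) y = 0$, so $y \in \cD$.
Lemma~\ref{Idem} gives a nonzero idempotent $p \in y \cD$,
and $(e_j x) p = 0$.
This proves the claim.

The set $\cU$ is selfadjoint.
So the elements $a' \in \cU$ for which $q a' = 0$
for some nonzero idempotent $q \in \cD$ are also dense in $\cU$.
Fix $a \in \cU$ and a nonzero idempotent $p$ with $a p = 0$.
The map $x \mapsto x (1 - p)$ is continuous and fixes $a$.
So we can choose $a'$ and $q$ as above,
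with $a'$ so close to $a$ that $a' (1 - p) \in \cU$.
This element is annihilated by $q$ on the left and by $p$ on the right,
which contradicts Proposition~\ref{TwoSided}.
\end{proof}

\begin{cor}\label{Twisted}
Let $H$ be a finitely generated nilpotent group,
and let $\sigma$ be an $S^1$-valued $2$-cocycle on $H$
such that $C^* (H, \sigma)$ is simple.
Then $\ell^1 (H, \sigma)$ has topological stable rank one.
So does the norm closure of its image under any continuous homomorphism
to a Banach algebra,
for example its closure in the twisted regular representation on $\ell^p (H)$
for $1 \leq p \leq \infty$.
\end{cor}

\begin{proof}
Let $G$ be the group generated by the canonical unitaries $u_h$,
as $h$ runs through a finite generating set of $H$.
It is a central extension of $H$, and hence is nilpotent.
Its elements have norm one in $\ell^1 (H, \sigma)$ and span a dense subalgebra.
A central element of $G$ is central in $C^* (H, \sigma)$,
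and so is a scalar.
Thus Theorem~\ref{Main} applies.
The second statement is immediate from the first.
\end{proof}

In particular, $\ell^1 (\Z^d, \theta)$ has topological stable rank one
whenever $A_{\theta}$ is simple.

\begin{cor}\label{Irred}
Let $H$ be a finitely generated nilpotent group.
\begin{itemize}
\item[(1)]
Every simple quotient of $\ell^1 (H)$ has topological stable rank one.
\item[(2)]
Let $\rho$ be a uniformly bounded representation of $H$ on a Banach space,
with no nontrivial closed invariant subspace.
Then the norm closed linear span of $\rho (H)$ has topological stable rank one.
\end{itemize}
\end{cor}

\begin{proof}
In each case we apply Theorem~\ref{Main} to the image $G$ of $H$.
For~(1), the center of a simple unital Banach algebra is $\C \cdot 1$.

For~(2), let $z$ be central in $G$.
Since $\sup_{n \in \Z} \| z^n \| < \infty$,
the operator $f (z)$ is defined for every smooth $f$ on $S^1$,
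and is nonzero if $f$ is nonzero at some point of the spectrum of $z$.
If the spectrum had two points, we could choose $f$ and $g$ with $f g = 0$
and with $f (z)$ and $g (z)$ both nonzero.
The kernel of $f (z)$ would then be a nontrivial closed invariant subspace.
So the spectrum is a single point.
By Gelfand's theorem on doubly power bounded operators, $z$ is a scalar.
\end{proof}

Our last application is to a group which is not finitely generated.

\begin{cor}\label{Weyl}
Let $V$ be a real vector space with a nondegenerate alternating form $s$.
Give $V$ the discrete topology, and let $\sigma (x, y) = \exp (\pi i s (x, y))$.
Then the Banach algebra $\ell^1 (V, \sigma)$ of the Weyl relations
has topological stable rank one.
\end{cor}

\begin{proof}
We may assume $V \neq 0$.
Let $H_0 \subset V$ be a finitely generated subgroup.
Choose a nonzero finite dimensional subspace $V_0 \supset H_0$
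on which $s$ is nondegenerate.
Let $(x_0, n_1, n_2) \in H_0 \times \Z^2$ be nonzero,
and for $y_1, y_2 \in V_0$ set $x = x_0 + n_1 y_1 + n_2 y_2$.
At least one of $s (x, y_1)$ and $s (x, y_2)$
is a nonconstant polynomial in $(y_1, y_2)$,
and so takes integer values only on a null set.
We can therefore choose $y_1$ and $y_2$ so that no nonzero element $x$ of
$H = H_0 + \Z y_1 + \Z y_2$ satisfies $s (x, H) \subset \Z$.
The group generated by the unitaries of a finite generating set of $H$
then has scalar center.
By Theorem~\ref{Main}, the invertible elements are dense in $\ell^1 (H, \sigma)$.
The union of these subalgebras is dense in $\ell^1 (V, \sigma)$.
\end{proof}

The hypothesis on the center cannot be dropped from Theorem~\ref{Main},
as $\ell^1 (\Z^2)$ shows.
Neither can boundedness.

\begin{exa}\label{Unbounded}
Let $u$ and $v$ be the standard generators of
an irrational rotation algebra $A_{\theta}$.
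Let $B$ be the Banach algebra of series $\sum a_{m, n} u^m v^n$
with finite norm $\sum 2^{| m |} | a_{m, n} |$.
The group generated by $u$ and $v$ satisfies all the hypotheses of
Theorem~\ref{Main} except boundedness.
The assignments $u \mapsto t u$ and $v \mapsto v$,
for $\frac{1}{2} \leq t \leq 2$,
define a pointwise continuous path of contractive homomorphisms
$\rho_t \colon B \to A_{\theta}$.
So $\rho_{1/2} (x)$ and $\rho_2 (x)$ have the same class in $K_1 (A_{\theta})$
whenever $x \in B$ is invertible.
If $x$ is close to $u - 1$, then these two elements are invertible,
and their classes are $0$ and $[u] \neq 0$.
Thus $u - 1$ is not a limit of invertible elements of $B$.
\end{exa}

\section{Questions}\label{Sec:Qst}

Example~\ref{Unbounded} uses an exponential weight,
while Theorem~\ref{Main} allows only bounded ones.
Our proof says nothing about the range in between,
because Lemma~\ref{Chars} uses very high powers of the elements $w_i$.

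\begin{qst}
Let $A_{\theta}$ be a simple noncommutative torus of dimension $d \geq 3$,
and let $s > 0$.
Are the invertible elements dense in the twisted convolution algebra of $\Z^d$
with the weight $(1 + |n|)^s$?
\end{qst}

The perturbation in Proposition~\ref{Localize} need not be selfadjoint,
even if $a$ is.
So we do not obtain an analog of real rank zero.

\begin{qst}
Under the hypotheses of Corollary~\ref{Twisted},
is every selfadjoint element of $\ell^1 (H, \sigma)$
a limit in the $\ell^1$~norm of invertible selfadjoint elements?
\end{qst}

Finally, the construction of a ladder uses nilpotence in an essential way.

\begin{qst}
Does Corollary~\ref{Twisted} hold for all finitely generated groups
of polynomial growth?
\end{qst}

\end{document}
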